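\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\Tr{{\rm Tr}}
\def\lam{\lambda}
\def\eps{\epsilon}
\def\vt{\vartheta}
\def\cN{{\cal N}}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\cO{{\cal O}}
\def\cJ{{\cal J}}
\def\cAdiv{{\cal A}_{\rm div}}
\def\tC{\tilde{C}}
\def\gym{g_{\rm YM}}
\def\Tt{{\bf T}_t^2}
\def\Tsu{{\bf T}_{s-u}^2}

\begin{document}

\begin{center}
{\Large\bf\sf
Regge behavior of double-trace gluon amplitudes\\[2mm]
in $\cN=4$ SYM theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm

\begin{abstract}
The planar four-gluon amplitude of $\cN=4$ supersymmetric Yang-Mills theory
is a single Regge pole. We show that its first nonplanar correction, in the two
double-trace color structures that contain no vacuum exchange, is a single Regge
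cut to all orders in the 't~Hooft coupling. It equals the transverse convolution
of two planar amplitudes with the square of a real vertex. Dual conformal symmetry
fixes this vertex in terms of the cusp and collinear anomalous dimensions, up to
one function of one angle. We compute that function at one loop, and obtain these
amplitudes and the corresponding entry of the soft anomalous dimension to
next-to-next-to-leading logarithmic accuracy at every loop order. The results
reproduce known three- and four-loop coefficients, and give new ones at four and
five loops.
\end{abstract}

\vfil\break

\section{Introduction and Conclusion}
\label{secintro}

In this note we determine the Regge behavior of two of the three double-trace
four-gluon amplitudes of $\cN=4$ supersymmetric SU($N$) Yang-Mills theory, at
leading order in $1/N$ and to all orders in the 't~Hooft coupling $\lam$.
The starting point is the result of Naculich and Schnitzer \cite{NS},
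and of Drummond, Korchemsky, and Sokatchev \cite{DKS}, that the planar amplitude
of Bern, Dixon, and Smirnov (BDS) \cite{BDS} is a Regge pole with trajectory
\begin{equation}
\label{eq:traj}
\alpha = 1+\omega(q^2), \qquad
\omega(q^2) = \frac{f^{(-1)}(\lam)}{4\eps}
 - \frac{f(\lam)}{4}\log\frac{q^2}{\mu^2} + \frac{g(\lam)}{2} + \cO(\eps)
\end{equation}
in $d=4-2\eps$ dimensions. Here $f$ and $g$ are the cusp and collinear anomalous
dimensions. We consider $s\to\infty$ at fixed $t=-q^2$, and write $\ell=\log(s/q^2)$.

Let $\cA_s$ and $\cA_u$ be the coefficients of the single traces $\Tr(1234)$ and
$\Tr(1324)$, and let $\cD_s$ and $\cD_u$ be those of $\Tr(12)\Tr(34)$ and
$\Tr(13)\Tr(24)$. We show that, exactly in $\eps$,
\begin{equation}
\label{eq:cut}
\cD_c(s,q^2) = \frac{i}{2s}\int\frac{\d^{2-2\eps}k}{(2\pi)^{2-2\eps}}\;
\rho(k,k')^2\,\cA_c(s,k^2)\,\cA_c(s,k'^2),
\qquad k'=q-k, \quad c=s,u .
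\end{equation}
The vertex $\rho$ is real, independent of $s$, and the same for both values of $c$.
This is a Regge cut, with the pair $(k,k')$ contributing at angular momentum
$j=1+\omega(k^2)+\omega(k'^2)$. Up to $\cO(\eps)$ terms in its logarithm, the vertex is
\begin{equation}
\label{eq:rho}
\rho(k,k') = \frac{\phi(\vt)}{\cAdiv(k^2)\,\cAdiv(k'^2)}\,
\exp\left[-\frac{f(\lam)}{16}\log^2\frac{k^2}{k'^2}\right]
\end{equation}
where $\vt\in[0,\pi]$ is the angle between $k$ and $-k'$, and $\cAdiv$ is the
Sudakov factor of eq.~(\ref{eq:Adiv}). The function $\phi$, which also depends on
$\lam$, is a one-dimensional integral of the planar six-gluon amplitude. At weak coupling
\begin{equation}
\label{eq:F}
F(\vt)\equiv \e^{\tC(\lam)}\phi(\vt)^2 = 1+a\,(2\vt^2-5\zeta_2)+\cO(a^2),
\qquad a=\frac{\lam}{8\pi^2},
\end{equation}
with $\tC$ the BDS constant.

Two consequences follow. First, $\cD_u$ is purely imaginary, and
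\begin{equation}
\label{eq:tan}
\frac{\cD_s-\cD_u}{s} = -i\tan\left(\frac{\pi}{2}\frac{\partial}{\partial\ell}\right)
\frac{\cD_s+\cD_u}{s}.
\end{equation}
The difference describes $t$-channel exchange of the ${\bf 10}+\overline{\bf 10}$,
and the sum describes the ${\bf 27}$ and its partner, the ${\bf 0}$.
So the signature-even amplitude fixes the signature-odd one at every logarithmic order.

Second, the infrared-finite part can be written down to all orders in $\lam$.
Let $(4\pi i/N)\,G$ be the entry of the soft anomalous dimension that mixes $\cA_u$ into
$\cD_u$, and let $(2\pi i/N)\,h$ be the ratio of the minimally subtracted amplitudes
$\cD_u/\cA_u$ at $\mu^2=q^2$. Then
\begin{equation}
\label{eq:h}
h = -\frac{\lam\,\e^{\ell g/2}}{16\pi^3}\int\frac{q^2\,\d^2k}{k^2k'^2}\,F(\vt)\,
\exp\left[\frac f4\left(\log\frac{s}{k^2}\log\frac{s}{k'^2}-\ell^2\right)\right]
-\frac{4G}{f\ell}\,.
\end{equation}
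The integrand is to be expanded in $\lam$ at fixed $y=f\ell/4$, and the integral
continued from $-\frac12<y<0$.

The terms $a^n\ell^{n-1}$ and $a^n\ell^{n-2}$ are called next-to-leading (NLL) and
next-to-next-to-leading (NNLL) logarithms. We sum both series for all $n$ in
eqs.~(\ref{eq:Gall}) and (\ref{eq:hall}). To this accuracy the first terms are
\begin{align}
G &= a-\zeta_2a^2+\zeta_3\ell\,a^3
-\left[\tfrac13\zeta_3\ell^3+\tfrac12\zeta_4\ell^2\right]a^4
+\left[\tfrac18\zeta_4\ell^4+\left(\tfrac73\zeta_5+\tfrac{19}{12}\zeta_2\zeta_3\right)\ell^3\right]a^5+\cdots,
\label{eq:Gexp}\\
h &= -\tfrac72\zeta_3a^2-\left[\tfrac{11}{3}\zeta_3\ell^2+\tfrac{55}{2}\zeta_4\ell\right]a^3
-\left[\tfrac18\zeta_4\ell^3+\left(\tfrac{169}{3}\zeta_5+\tfrac{21}{4}\zeta_2\zeta_3\right)\ell^2\right]a^4+\cdots .
\label{eq:hexp}
\end{align}
By eq.~(\ref{eq:tan}), they also give the decuplet amplitude to N$^3$LL accuracy.

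Regge cuts as convolutions of poles go back to Mandelstam and Gribov \cite{MG},
and a cut in the double-trace amplitudes was suggested in ref.~\cite{NS2}
from their first few infrared poles. The signature-even amplitude is known at NLL for
any $N$, with its poles summed to all loops and its finite part computed to thirteen loops
\cite{CH,CGRV}. The signature-odd amplitude is known at NNLL through four loops
\cite{CGV,FGMV}, and the large-$N$ decuplet was summed at that accuracy in
ref.~\cite{Gao}. At large $N$, in the channels considered here, those results are the
leading-logarithmic approximation to eq.~(\ref{eq:cut}), in which $\rho=1$ and $\omega$ is
taken at one loop. To our knowledge, the signature-even NNLL terms were known only through
three loops \cite{HM}; the four-loop term of the anomalous dimension is listed as
undetermined in ref.~\cite{Maher}. Our method, which combines Wilson lines, large-$N$
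counting, and dual conformal symmetry, adapts the one that Caron-Huot applied to planar
amplitudes \cite{CH}. (A different all-orders description of double-trace amplitudes,
by periodic Wilson lines, is given in ref.~\cite{BTS}.)

Our derivation holds to all orders of perturbation theory and at leading power in $t/s$.
It uses four standard inputs, which we state where they are needed and do not reprove:
the Wilson-line description of high-energy scattering, 't~Hooft counting, infrared
factorization, and dual conformal symmetry. The last is not needed for
eq.~(\ref{eq:cut}) or for the NNLL results. We have evaluated $F$ only at one loop,
and we do not treat $\Tr(14)\Tr(23)$, which contains the Pomeron.

\section{The planar amplitude}
\label{secplanar}

With all momenta incoming, $s=(p_1+p_2)^2$ and $t=(p_1+p_4)^2$.
(Ref.~\cite{NS} calls the energy and momentum-transfer variables $u$ and $s$.)
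We normalize $\Tr(T^aT^b)=\delta^{ab}$, use dimensional reduction with $\eps<0$,
and let $\gym$ be the $d$-dimensional coupling. Transverse vectors have Euclidean squares.
In the Regge limit the planar amplitudes are
\begin{equation}
\label{eq:planar}
\cA_u=-\frac{\gym^2s}{q^2}\,M(s,q^2),\qquad
\cA_s=\frac{\gym^2s}{q^2}\,M(\e^{-i\pi}s,q^2),\qquad
M=\beta(q^2)\left(\frac{s}{q^2}\right)^{\omega(q^2)}
\end{equation}
with $\beta$ and $\omega$ real. This form holds to all orders in $\eps$ \cite{CH}.
The planar coefficient of $\Tr(1243)$ is suppressed by $t/s$.
In the notation of ref.~\cite{NS}, the BDS formula is
\begin{align}
M(s,q^2)&=\cAdiv^2(s)\,\cAdiv^2(q^2)\exp\left[\frac f8\log^2\frac{s}{q^2}+\tC+\cO(\eps)\right],
\label{eq:BDS}\\
\cAdiv(x)&=\exp\left[-\frac{1}{8\eps^2}f^{(-2)}\left(\frac{\lam\mu^{2\eps}}{x^\eps}\right)
-\frac{1}{4\eps}g^{(-1)}\left(\frac{\lam\mu^{2\eps}}{x^\eps}\right)\right],
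\label{eq:Adiv}
\end{align}
where $(\lam\,\d/\d\lam)^nf^{(-n)}=f$, likewise for $g$, and
$\lam\mu^{2\eps}=\gym^2N(4\pi\e^{-\gamma_E})^\eps$.

At weak coupling it is convenient to use
\begin{equation}
\label{eq:a}
a(k^2)=\frac{\gym^2N}{8\pi^2}\,\frac{\Gamma^2(1-\eps)\Gamma(1+\eps)}{\Gamma(1-2\eps)}
\left(\frac{4\pi}{k^2}\right)^\eps
=\frac{\lam}{8\pi^2}\left(\frac{\mu^2}{k^2}\right)^\eps\left[1-\tfrac12\zeta_2\eps^2+\cdots\right].
\end{equation}
Then \cite{BDS,DG}
\begin{align}
\omega&=\frac a\eps-\frac{\varpi(\eps)}{2\eps}\,a^2+\cO(a^3),\qquad
\beta=1+\frac a\eps\big[\psi(1+\eps)-2\psi(-\eps)+\psi(1)\big]+\cO(a^2),
\label{eq:weak}\\
\varpi(\eps)&=\zeta_2+\zeta_3\eps+4\zeta_4\eps^2-(18\zeta_2\zeta_3+41\zeta_5)\eps^3+\cdots .
\label{eq:varpi}
\end{align}
An integral representation of the two-loop trajectory, valid for all $\eps$, is given in
ref.~\cite{FKR}. We also need
\begin{equation}
\gamma\equiv f/4=a-\zeta_2a^2+\cdots,\qquad g=-\zeta_3a^2+\cdots,\qquad \tC=4\zeta_2a+\cdots .
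\end{equation}
We write $\omega_1(k)=a(k^2)/\eps$ for the one-loop trajectory.

\section{Regge limit of the double-trace amplitudes}
\label{seccut}

At leading power, a fast particle sees the field of a slower one as a shock wave, and each
of its partons crosses the shock with a null Wilson line $U(x)$ at its transverse position.
The amplitude is then \cite{Balitsky,CH}
\begin{equation}
\label{eq:OPE}
\frac{i\cA}{2s}=\int\d^{2-2\eps}b\;\e^{-iq\cdot b}\,\langle\cO_P(b)\,\cO_T(0)\rangle .
\end{equation}
The operator $\cO_P$ describes the transition $1\to4$, and is built from the partons whose
momentum $p^+$ exceeds a cutoff $\Lambda$. The operator $\cO_T$ describes $2\to3$, and is
built in the same way from Wilson lines $V$ running in the opposite direction.

At large $N$, the $n$ partons of a dressed gluon form a color-ordered chain. Each of the
$n-1$ inner color loops crosses the shock twice and gives a trace, while the two outer color
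lines cross it once each. Hence
\begin{equation}
\label{eq:operator}
\cO_P(0)=\sum_n\int P_n(x_1,\dots,x_n)\,\Tr\big[T^{a_4}U(x_1)T^{a_1}U^\dagger(x_n)\big]
\prod_{m=1}^{n-1}\frac1N\Tr\big[U^\dagger(x_m)U(x_{m+1})\big]
\end{equation}
up to terms with explicit powers of $1/N$. Here $P_n$ is the squared light-cone
wave function, integrated over momentum fractions and summed over species. Define
\begin{equation}
\label{eq:Phi}
\Phi_P(k,k')=\sum_n\int P_n(x_1,\dots,x_n)\,\e^{ik\cdot x_1+ik'\cdot x_n},
\end{equation}
and $\Phi_T$ likewise.

The shock preserves the eight supercharges that square to $p^+$, and these act irreducibly
on the sixteen one-particle states. So $\Phi$ conserves helicity and is the same for every
member of the multiplet. Charge conjugation makes it symmetric in $k$ and $k'$. It is also
real, since $\Phi(k,k')^*=\Phi(-k,-k')$, and this equals $\Phi(k,k')$ by rotational invariance.

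We now use 't~Hooft counting in the following form. At fixed $\lam$, a connected correlator
of $m\ge1$ matrix elements of products of Wilson lines and $r$ normalized traces is at most
of order $N^{1-m-2r}$. Also, $\langle U\rangle$ is the unit matrix and the traces in
eq.~(\ref{eq:operator}) have expectation value one, because parallel null lines do not interact.

Let $E_{ij}$ denote a matrix unit, take four distinct indices $i,j,i',j'$, and choose
\begin{equation}
T^{a_1}=E_{ij},\qquad T^{a_2}=E_{ji},\qquad T^{a_3}=E_{i'j'},\qquad T^{a_4}=E_{j'i'} .
\end{equation}
The only nonzero color structure is $\Tr(12)\Tr(34)$, so the amplitude is $\cD_s$.
Every term of $\cO_P\cO_T$ now contains four off-diagonal matrix elements, each with zero
expectation value. Its correlator is therefore at most of order $N^{-2}$, and reaches this
order only when the four elements are contracted in pairs and all traces are replaced by
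their expectation values. In particular, the terms omitted from eq.~(\ref{eq:operator})
are subleading. There is one allowed pairing,
\begin{equation}
\big\langle U_{i'i}U^\dagger_{jj'}\;V_{j'j}V^\dagger_{ii'}\big\rangle
\longrightarrow
\big\langle U_{i'i}V^\dagger_{ii'}\big\rangle\,\big\langle U^\dagger_{jj'}V_{j'j}\big\rangle ,
\end{equation}
and by charge conjugation its two factors have the same Fourier transform $\chi(k)$. Thus
\begin{equation}
\label{eq:D}
\frac{i\cD_s}{2s}=\int\frac{\d^{2-2\eps}k}{(2\pi)^{2-2\eps}}\,
\Phi_P(k,k')\,\Phi_T(k,k')\,\chi(k)\,\chi(k') .
\end{equation}

Next choose $T^{a_1}=E_{ij}$, $T^{a_4}=E_{ji'}$, $T^{a_3}=E_{i'j'}$, and $T^{a_2}=E_{j'i}$,
which selects $\cA_s$. The open color lines are now
$U_{i'i}U^\dagger_{jj}$ and $V_{j'j'}V^\dagger_{ii'}$.
The diagonal elements are replaced by one, and
\begin{equation}
\label{eq:A}
\frac{i\cA_s(s,k^2)}{2s}=\Phi_P(k,0)\,\Phi_T(k,0)\,\chi(k)
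\end{equation}
with the same $\chi$. Interchanging $T^{a_2}$ and $T^{a_3}$ gives the same two equations for
$\cD_u$ and $\cA_u$, with $\langle UV\rangle$ in place of $\langle UV^\dagger\rangle$.

When the cutoff is changed, the same counting shows that the two outer lines evolve
independently, each as in the planar amplitude. So $\Phi_P$ depends on the cutoff, and by boost
invariance on $p_1^+$, only through the factor $(p_1^+/\Lambda)^{\omega(k^2)+\omega(k'^2)}$.
Since $\omega(0)=0$ for $\eps<0$, this factor cancels in
\begin{equation}
\label{eq:rhodef}
\rho(k,k')=\frac{\Phi(k,k')}{\Phi(k,0)\,\Phi(0,k')}\,,
\end{equation}
which is therefore independent of energy and is the same for both gluons.
Eliminating $\chi$ between eqs.~(\ref{eq:D}) and (\ref{eq:A}) gives eq.~(\ref{eq:cut}).
By eq.~(\ref{eq:planar}), $\cD_u/s$ is imaginary, and $\cD_s/s$ is obtained from it by
$\ell\to\ell-i\pi$. This gives eq.~(\ref{eq:tan}).

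We will also need the limit $k\to0$ at fixed $\eps$. The phase $\e^{ik\cdot x_1}$ then matters
only for partons at distances of order $1/|k|$. By soft factorization, these couple to the
eikonal currents of gluons 1 and 4, which depend only on the deflection $q/p_1^+$.
So $\Phi(k,k')/\Phi(0,q)$ becomes a function of $a(k^2)$, $\vt$, and the boost invariant
$p_1^+|k|/(\Lambda|q|)$. The known cutoff dependence requires the last variable to appear raised
to the power $\omega(k^2)$. Hence $\rho$ tends to $(k^2/q^2)^{\omega(k^2)/2}$ times a function
of $a(k^2)$ and $\vt$, and
\begin{equation}
\label{eq:soft}
\rho^2\,M(s,k^2)\ \longrightarrow\ \e^{\ell\,\omega(k^2)}\,{\cal S}\big(a(k^2),\vt\big)
\end{equation}
up to powers of $|k|/|q|$, with ${\cal S}=1+\cO(a)$.

\section{The vertex at finite coupling}
\label{secvertex}

The vertex can be measured in the planar theory. Scatter gluon 1 off two separate probe
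gluons, $A\to A'$ and $B\to B'$, both moving in the opposite direction. Choose their colors so
that $A$ changes the index $i$ to $i'$ and $B$ changes $j$ to $j'$, in such a way that the
amplitude is the planar one with ordering $(1,A',A,4,B,B')$. Let the transverse momentum
transfers be $k$ and $k'$, and the squared energies be $s_A$ and $s_B$. At leading power,
the six two-particle invariants are
\begin{equation}
\label{eq:twopart}
x_m\equiv-s_{m,m+1}=(s_A,\ k^2,\ s_A,\ s_B,\ k'^2,\ s_B).
\end{equation}
The three-particle invariants are $-(s_A+s_B)$ and
\begin{equation}
(p_1+p_{A'}+p_A)^2=|k||k'|\,\sigma,\qquad (p_{A'}+p_A+p_4)^2=|k||k'|\,\sigma' .
\end{equation}
The mass-shell condition for gluon 4 gives $\sigma+\sigma'=2k\cdot k'/|k||k'|=-2\cos\vt$.

Each probe creates its own shock wave. The variable $\sigma$ is linear in the minus momentum
transferred by $A$, which is conjugate to the light-cone time between the two shocks.
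Integrating over $\sigma$ places them on the same plane, where they act through the operator
(\ref{eq:operator}). The shocks act on different color lines and commute, so the amplitude is
continuous in their separation and has no $1/\sigma$ tail.

The counting of sec.~\ref{seccut} shows that the integrated amplitude is proportional to
$\Phi_P(k,k')$ times one factor of $\Phi_T\chi$ for each probe. Dividing by two copies of
eq.~(\ref{eq:A}), taken in the $u$ channel, we obtain
\begin{equation}
\label{eq:six}
\rho(k,k')=\frac{i}{2\pi}\int_{-\infty}^\infty\d\sigma
\left[\frac{1}{\sigma+i0}+\frac{1}{\sigma'+i0}\right]
\frac{M_6}{M(s_A,k^2)\,M(s_B,k'^2)}\,,
\end{equation}
where $M_6$ is the six-gluon amplitude divided by its tree value. The bracket is the
$\sigma$ dependence of the tree amplitude, one term for each order in which gluon 1 absorbs
the two exchanged gluons. The prefactor makes $\rho=1$ at tree level. For $\cos\vt\ne0$ the
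contour can be moved away from $\sigma=0$ and $\sigma'=0$, so we may expand in $\eps$ under
the integral.

Choose the helicities to be $(-,-,+,+,+,-)$ in the ordering above. This conserves helicity
along each of the three lines. It is also a split-helicity configuration, for which the
amplitude transforms covariantly under dual conformal transformations \cite{DHKS}.
The general solution of the anomalous Ward identity is then \cite{DHKS,AGM}
\begin{equation}
\label{eq:ward}
M_6={\cal E}\,\prod_{m=1}^6\cAdiv(x_m)\,
\exp\left[\frac{f}{16}\log^2\frac{x_m}{x_{m+1}}-\frac{f}{32}\log^2\frac{x_m}{x_{m+3}}\right],
\end{equation}
where ${\cal E}$ is a finite function of the coupling and the three cross ratios.
In our kinematics these are
\begin{equation}
u_1=-\frac R\sigma,\qquad u_2=\frac{1}{\sigma\sigma'},\qquad u_3=-\frac{R}{\sigma'},
\qquad R=\frac{s_As_B}{(s_A+s_B)\,|k||k'|}\,.
\end{equation}

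With the invariants (\ref{eq:twopart}), the terms in $\log^2(s_A/s_B)$ cancel, and the
exponents in eq.~(\ref{eq:ward}) add up to
\begin{equation}
\frac f8\log^2\frac{s_A}{k^2}+\frac f8\log^2\frac{s_B}{k'^2}-\frac{f}{16}\log^2\frac{k^2}{k'^2}\,.
\end{equation}
The first two terms, and the four factors $\cAdiv(s_A)$ and $\cAdiv(s_B)$, cancel against
eq.~(\ref{eq:BDS}) in the ratio (\ref{eq:six}). What remains is eq.~(\ref{eq:rho}), with
\begin{equation}
\label{eq:phi}
\phi=\e^{-2\tC}\,\frac{i}{2\pi}\int_{-\infty}^\infty\d\sigma
\left[\frac{1}{\sigma+i0}+\frac{1}{\sigma'+i0}\right]{\cal E}(u_1,u_2,u_3) .
\end{equation}
This integral can depend only on $\vt$ and $R$. Since $\rho$ is independent of $s_A$ and
$s_B$, it does not depend on $R$. This establishes eq.~(\ref{eq:rho}).

\section{The weak-coupling limit}
\label{secweak}

We now compute $\rho=1+\rho_1+\cdots$ at one loop, exactly in $\eps$ and independently of
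sec.~\ref{secvertex}. One-loop couplings of a gluon to two Reggeons are known
\cite{FFKP,CH}, and their nonanalytic dependence on angles was noticed in ref.~\cite{CCHZZ}.
The form needed here has a short derivation.

Two partons with momentum fractions $z$ and $1-z$ and separation $r$ sit at $x_1=(1-z)r$ and
$x_2=-zr$. By supersymmetry we may take the parent to be a scalar. The two orderings of a
scalar-gluon pair, and the gluino pairs, then give the total splitting function
\begin{equation}
\frac{z}{1-z}+\frac{1-z}{z}+2=\frac{1}{z(1-z)}\,,
\end{equation}
multiplied by a constant times $(r^2)^{-1+2\eps}$. The one-parton probability is fixed by
normalization, so the phase in eq.~(\ref{eq:Phi}) appears as $\e^{iv\cdot r}-1$, with
$v=(1-z)k-zk'$. The $r$ integral is proportional to $(v^2)^{-\eps}$. It must equal
$\omega_1(v)$, because the endpoint $z\to0$ has to reproduce the cutoff dependence
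$\omega_1(k)\,\d z/z$. Equation~(\ref{eq:rhodef}) therefore gives
\begin{equation}
\label{eq:rhoone}
\rho_1=\int_0^1\frac{\d z}{z(1-z)}
\Big[\omega_1\big((1-z)k-zk'\big)-\omega_1\big((1-z)k\big)-\omega_1(zk')\Big].
\end{equation}

To expand in $\eps$, rewrite this as
\begin{equation}
\rho_1=\int_0^1\d z\left[\frac{\omega_1(v)-\omega_1(k)}{z}+\frac{\omega_1(v)-\omega_1(k')}{1-z}\right]
+\big[\psi(-2\eps)-\psi(1)\big]\big[\omega_1(k)+\omega_1(k')\big].
\end{equation}
At $\eps=0$, regard $k$ and $k'$ as complex numbers and put $\xi=-k'/k$, so that
$|\arg\xi|=\vt$. The integral is
$2a\,{\rm Re}\,[{\rm Li}_2(1-\xi)+{\rm Li}_2(1-1/\xi)]=-a\,{\rm Re}\log^2\xi$. Hence
\begin{equation}
\rho_1=\frac{a(k^2)+a(k'^2)}{2\eps^2}
+a\left[\vt^2-\frac14\log^2\frac{k^2}{k'^2}-4\zeta_2\right]+\cO(\eps).
\end{equation}
This has exactly the form (\ref{eq:rho}), which checks the argument of sec.~\ref{secvertex}.
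Taking into account the $\eps^2$ term of eq.~(\ref{eq:a}), we find
$\phi=1+a(\vt^2-\frac92\zeta_2)$, and therefore eq.~(\ref{eq:F}).

For the limit $k\to0$, put $\tau=z/(1-z)$, so that
\begin{equation}
\rho_1=\int_0^\infty\frac{\d\tau}{\tau}\,(1+\tau)^{2\eps}
\big[\omega_1(k-\tau k')-\omega_1(\tau k')-\omega_1(k)\big].
\end{equation}
Insert a factor $\tau^\delta$ in order to treat the terms separately. The difference of the
first two terms is concentrated at $\tau\sim|k|/|q|$, where $(1+\tau)^{2\eps}\to1$.
After averaging over the direction of $k$, denoted $\langle\cdots\rangle_\vt$, it is a
one-loop bubble integral over the vector $\tau q$. The third term is a beta function. Thus
\begin{equation}
\frac{\langle\rho_1\rangle_\vt}{\omega_1(k)}\to\lim_{\delta\to0}\left\{
\left(\frac{k^2}{q^2}\right)^{\delta/2}
\frac{\Gamma(\frac\delta2)\Gamma(\eps-\frac\delta2)\Gamma(1-\eps)\Gamma(1-2\eps)}
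{2\,\Gamma(\eps)\Gamma(1-\eps-\frac\delta2)\Gamma(1-2\eps+\frac\delta2)}
-\frac{\Gamma(\delta)\Gamma(-2\eps-\delta)}{\Gamma(-2\eps)}\right\}.
\end{equation}
Twice this limit equals
$\log(k^2/q^2)-\psi(1)-\psi(\eps)+\psi(1-\eps)-\psi(1-2\eps)+2\psi(-2\eps)$.
Adding the one-loop term of $M$ from eq.~(\ref{eq:weak}), we recover the form
(\ref{eq:soft}), with $\langle{\cal S}\rangle_\vt=1+\nu(\eps)\,a+\cO(a^2)$ and
\begin{equation}
\label{eq:nu}
\nu(\eps)=\frac{\psi(1-2\eps)-\psi(1-\eps)}{\eps}
=-\zeta_2-3\zeta_3\eps-7\zeta_4\eps^2-15\zeta_5\eps^3-\cdots .
\end{equation}

\section{Infrared divergences and the finite part}
\label{secIR}

Set $\mu^2=q^2$ and $a=a(q^2)$. By eqs.~(\ref{eq:cut}) and (\ref{eq:planar}),
\begin{equation}
\label{eq:w}
w\equiv\frac{N}{2\pi i}\frac{\cD_u}{\cA_u}
=-\frac{\gym^2N}{4\pi}\int\frac{\d^{2-2\eps}k}{(2\pi)^{2-2\eps}}\,\frac{q^2}{k^2k'^2}\,\cJ,
\qquad
\cJ=\rho^2\,\frac{M(s,k^2)\,M(s,k'^2)}{M(s,q^2)}\,.
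\end{equation}
Define $K(a)=\eps^{-1}\int_0^a\gamma(a')\,\d a'/a'$, which is the pole term of the trajectory
(\ref{eq:traj}). Expanding eq.~(\ref{eq:Adiv}) gives
$\cAdiv^2(s)/\cAdiv^2(q^2)=\exp[\ell K+\frac12g\ell-\frac18f\ell^2+\cO(\eps)]$.
Equations (\ref{eq:rho}) and (\ref{eq:BDS}) then give
\begin{equation}
\label{eq:J}
\e^{-\ell K(a)}\cJ=\e^{\ell g/2}\,F(\vt)\,
\exp\left[\gamma\left(\log\frac{s}{k^2}\log\frac{s}{k'^2}-\ell^2\right)\right]+\cO(\eps).
\end{equation}
Apart from the factor $\e^{\ell K}$, all poles of $w$ thus come from $k\to0$ and $k'\to0$.

We compare this with infrared factorization, $\cA={\bf Z}{\cal H}$, where
${\bf Z}={\cal P}\exp[-\frac12\int_0^{\mu^2}{\bf\Gamma}\,\d\mu'^2/\mu'^2]$ and ${\cal H}$ is finite
\cite{STY,FGMV}. At our order in $1/N$, the matrix ${\bf\Gamma}$ is triangular on the pair
$(\cA_u,\cD_u)$. Indeed, $\Tr(1234)$ cannot turn into $\Tr(13)\Tr(24)$ without crossing color
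lines, and the amplitude of $\Tr(1243)$ is power suppressed. The diagonal entries are sums of
planar Sudakov terms and differ by $2\gamma\ell$. With the off-diagonal entry written as
$(4\pi i/N)\,G(a,\ell)$, factorization states that
\begin{equation}
\label{eq:fact}
w=\frac1\eps\int_0^a\frac{\d a'}{a'}\,\e^{\ell K(a')}\,G(a',\ell)+\e^{\ell K(a)}\,h,
\end{equation}
where $G$ is independent of $\eps$ and $h$ is finite. Using $a$ in place of the
$\overline{\rm MS}$ coupling shifts $\log\mu$ by $\cO(\eps)$, which changes neither $G$ nor
$h$ at $\eps=0$.

Now add to and subtract from the integrand of eq.~(\ref{eq:w}) its soft limit
(\ref{eq:soft}) in the region $k^2<q^2$, and similarly for $k'$. The subtracted integral is
$\e^{\ell K}$ times a finite quantity $h_{\rm rem}$. In the two soft terms we change variables
from $k^2$ to $a'=a(k^2)$. Their sum is
\begin{equation}
\label{eq:wsoft}
\frac1\eps\int_0^a\frac{\d a'}{a'}\,\e^{\ell K(a')}S(a'),\qquad
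S(a)=\frac a\kappa\,\e^{\ell(\omega-K)}\langle{\cal S}\rangle_\vt ,
\end{equation}
where the factor
\begin{equation}
\frac1\kappa=\frac{\Gamma(1-2\eps)}{\Gamma^3(1-\eps)\Gamma(1+\eps)}
=1+2\zeta_3\eps^3+3\zeta_4\eps^4+\cdots
\end{equation}
comes from the measure and eq.~(\ref{eq:a}). By eq.~(\ref{eq:J}), $S$ is regular at $\eps=0$,
where it equals $S_0=a\,\e^{\ell g/2}\langle F\rangle_\vt$.

There is a unique decomposition
\begin{equation}
\label{eq:divide}
S=G+(\ell\gamma+\eps\,a\,\partial_a)\,Q
\end{equation}
with $G$ independent of $\eps$, and $Q=\cO(a)$ regular in $\eps$. To see this, note that at
order $a^n$ the quantity $S-\ell\gamma Q$ is known from lower orders. Its value at $\eps=0$ is
the coefficient of $G$, and the remainder is $n\eps$ times the coefficient of $Q$.
The second term of eq.~(\ref{eq:divide}) is a total derivative in eq.~(\ref{eq:wsoft}), and
integrates to $\e^{\ell K}Q$. Comparison with eq.~(\ref{eq:fact}) shows that $G$ is the
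anomalous dimension and that $h=Q+h_{\rm rem}$.

At $\eps=0$ we have $Q=(S_0-G)/y$, with $y=\gamma\ell$. For $-\frac12<y<0$ the full integrand
(\ref{eq:J}) and its soft subtractions can be integrated separately, and the subtractions
contribute $-S_0/y$ to $h_{\rm rem}$. So $S_0$ cancels, and we arrive at eq.~(\ref{eq:h}).

To evaluate the integral, expand $F=\sum_{n\ge0}F_n\cos n\vt$. In the variable $\xi=-k'/k$,
each harmonic gives a complex beta function:
\begin{align}
I_n(x,x')&\equiv\int\frac{q^2\,\d^2k}{2\pi\,k^2k'^2}
\left(\frac{q^2}{k^2}\right)^{x}\left(\frac{q^2}{k'^2}\right)^{x'}\cos n\vt
\nonumber\\
&=\frac{\Gamma(\frac n2-x)\,\Gamma(\frac n2-x')\,\Gamma(1+x+x')}
{2\,\Gamma(1+\frac n2+x)\,\Gamma(1+\frac n2+x')\,\Gamma(-x-x')}\,.
\end{align}
Therefore, to all orders,
\begin{equation}
\label{eq:hsum}
h=-a\,\e^{\ell g/2}\sum_{n\ge0}F_n\,\e^{\gamma\,\partial_x\partial_{x'}}I_n(x,x')\Big|_{x=x'=y}-\frac Gy\,.
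\end{equation}

We now specialize to NNLL accuracy. Equations (\ref{eq:weak}) and (\ref{eq:nu}) give
\begin{equation}
S=\frac1\kappa\left[a+\nu a^2-\frac{\varpi-\zeta_2}{2\eps}\,\ell a^3\right].
\end{equation}
By eq.~(\ref{eq:divide}), $G$ is obtained from $S$ by repeating the replacement
$\eps\,a^n\to-\ell\gamma\,a^n/n$ until no $\eps$ remains. With $\gamma\to a$, this sends
$\eps^ja^n$ to $(-a\ell)^ja^n(n-1)!/(n+j-1)!$. The term $-\zeta_2a^2$ in $\gamma$ is needed
only for $n=1$. Using it at the $m$th of the $j$ steps replaces the denominator $j!$ by
$(j+1)!/(m+1)$, and $\sum_{m=1}^j(m+1)=j(j+3)/2$. Collecting terms, we find
\begin{equation}
\label{eq:Gall}
G=\sum_{j\ge0}(-a\ell)^j\left\{\frac{a}{j!}\left[\frac1\kappa\right]_j
+\frac{a^2}{(j+1)!}\left[\frac{\nu+\varpi-\frac12(j+1)(j+2)\zeta_2}{\kappa}\right]_j\right\},
\end{equation}
where $[\cdots]_j$ denotes the coefficient of $\eps^j$. The first term is the large-$N$ limit
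of the NLL result of ref.~\cite{CGRV}, and the second is new. Since
\begin{equation}
\nu+\varpi=-2\zeta_3\eps-3\zeta_4\eps^2-(56\zeta_5+18\zeta_2\zeta_3)\eps^3+\cdots,
\end{equation}
the terms with $j\le4$ give eq.~(\ref{eq:Gexp}).

From eq.~(\ref{eq:F}), $F_0=1-\zeta_2a$ and $F_n=8a(-1)^n/n^2$ for $n\ge1$. To NNLL accuracy,
eq.~(\ref{eq:hsum}) becomes
\begin{equation}
\label{eq:hall}
h=\frac1y\left[\gamma\,\e^{\ell g/2}\,
\frac{\Gamma^2(1-y)\Gamma(1+2y)}{\Gamma^2(1+y)\Gamma(1-2y)}-G\right]
-a^2\left[\partial_x\partial_{x'}I_0+8\sum_{n\ge1}\frac{(-1)^n}{n^2}I_n\right]_{x=x'=y}.
\end{equation}
The ratio of gamma functions is $1-4\zeta_3y^3+\cO(y^5)$, and
$\partial_x\partial_{x'}I_0=2\zeta_3+34\zeta_5y^2+\cO(y^3)$. For $n\ge1$,
\begin{equation}
I_n(y,y)=-\frac{4y}{n^2}+\frac{16y^2}{n^2}\left(H_{n/2}-\frac1n\right)+\cO(y^3),
\qquad H_x=\psi(1+x)-\psi(1).
\end{equation}
The Euler sum $\sum_n(-1)^nH_{n/2}/n^4=\frac18\zeta_2\zeta_3-\frac{25}{32}\zeta_5$ then gives
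\begin{equation}
\sum_{n\ge1}\frac{(-1)^n}{n^2}I_n
=\tfrac72\zeta_4\,y+\left(2\zeta_2\zeta_3+\tfrac52\zeta_5\right)y^2+\cO(y^3).
\end{equation}
Substituting these expansions and eq.~(\ref{eq:Gexp}) into eq.~(\ref{eq:hall}) yields
eq.~(\ref{eq:hexp}).

\section{Comparison with fixed-order results}
\label{secchecks}

At one loop, eq.~(\ref{eq:w}) gives $w=a/\eps$, in agreement with the Regge limit of the known
amplitude \cite{Naculich}. Higher-loop results are usually written in terms of color operators,
the coupling $\alpha_s/\pi=2a/N$, and the logarithm $L=\ell-i\pi/2$. On the pair
$(\cA_u,\cD_u)$, at leading order in $1/N$, the operators are \cite{Naculich}
\begin{equation}
\Tt=\begin{pmatrix}N&0\\0&2N\end{pmatrix},\qquad
\Tsu=\begin{pmatrix}N/2&0\\2&N\end{pmatrix},\qquad
{\bf T}_u^2=\begin{pmatrix}N&0\\-2&0\end{pmatrix}.
\end{equation}
Below, ``entry'' means the lower left entry. That of $[\Tt,[\Tt,\Tsu]]$ is $2N^2$.

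Consider first the anomalous dimension. The term $-\zeta_2a^2$ in eq.~(\ref{eq:Gexp}) is the
one required by the two-loop dipole formula. The three-loop correction to that formula contains
$\frac14i\pi\zeta_3L\,[\Tt,[\Tt,\Tsu]]$ \cite{ADG,CGV}. Its entry corresponds to
$G=\zeta_3\ell a^3$, as we found.

At four loops, substituting $\ell=L+i\pi/2$ in the term $-\frac13\zeta_3\ell^3a^4$ produces a
real contribution $12\zeta_2\zeta_3L^2a^4/N$ to the entry of ${\bf\Gamma}$. The three-Reggeon
calculation of ref.~\cite{FGMV} gives $(\alpha_s/\pi)^4\zeta_2\zeta_3L^2\,{\bf C}$, where
\begin{equation}
{\bf C}=\tfrac14\Tt\,[\Tt,(\Tsu)^2]+\tfrac34[\Tsu,\Tt]\,\Tt\,\Tsu
\end{equation}
up to a multiple of the identity. The entry of ${\bf C}$ is $\frac34N^3$, so the two agree.

Consider next the finite part. Equations (20) and (21) of ref.~\cite{HM} give the three-loop
logarithms in terms of $\Tt$ and an operator ${\bf S}$. The latter is our ${\bf T}_u^2$,
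because the invariant called $s$ there is spacelike. The entries of
$[{\bf S},\Tt]\Tt$, $[[{\bf S},\Tt],\Tt]$, and $[{\bf S}^2,\Tt]$ are $2N^2$, $-2N^2$, and $2N^2$.
The real term proportional to $\zeta_2\zeta_3$ then cancels, as eq.~(\ref{eq:cut}) requires.
The imaginary terms are
\begin{equation}
\left(\frac{2a}{N}\right)^3i\pi N^2\left[-\frac{11}{12}\zeta_3\ell^2+\frac{6-116}{16}\zeta_4\ell\right]
=\frac{2\pi i}{N}\,a^3\left[-\frac{11}{3}\zeta_3\ell^2-\frac{55}{2}\zeta_4\ell\right],
\end{equation}
in agreement with eq.~(\ref{eq:hexp}). In our calculation the coefficient $-\frac{55}{2}$ is the
sum of $-28$, from the angular dependence of $F$, and $\frac12$, from the new four-loop term
of $G$. So this comparison tests both.

At four loops, the term $-\frac18\zeta_4\ell^3a^4$ of $h$ gives the real contribution
$\frac94\zeta_2\zeta_4L^2a^4/N$ to the finite amplitude. This equals the entry of
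$\frac{3}{16}(\alpha_s/\pi)^4\zeta_2\zeta_4L^2\,{\bf C}$, which was found in ref.~\cite{FGMV}.

Finally, the term $-\frac12\zeta_4\ell^2a^4$ of $G$ bears on the coefficient
${\bf\Delta}^{(-,4,2)}$ of $(\alpha_s/\pi)^4L^2$ in the signature-odd part of ${\bf\Gamma}$,
which was left open in ref.~\cite{Maher}. It fixes the entry of this operator to be
$-\frac18i\pi\zeta_4N^3$ at large $N$. If the terms of ${\bf\Gamma}$ with five color generators
vanish, as argued in ref.~\cite{Vladimirov}, then eq.~(25) of ref.~\cite{Maher} leaves a single
color structure, whose coefficient is linear in $N$. Under that further assumption, our result
determines the operator in $\cN=4$ SYM theory for every $N$:
\begin{equation}
{\bf\Delta}^{(-,4,2)}=-\frac{i\pi\zeta_4}{16}\,N\,[\Tt,[\Tt,\Tsu]] .
\end{equation}

\end{document}
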